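\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aff}{\operatorname{Aff}}

\begin{document}

\title[On the dimension of invariant measures for AIETs]
{On the dimension of invariant measures for affine interval exchange transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berk, Fr\k{a}czek, Kotlewski and Trujillo proved that the invariant measure of an affine interval exchange transformation of hyperbolic periodic type has Hausdorff dimension $1$, an explicit number in $(0,1)$, or $0$, according to whether the log-slope vector is stable, central-stable or unstable. We give a short elementary proof of this theorem, including the explicit formula. The first two cases follow together from the law of large numbers for a finite Markov chain. The third follows by comparing a single interval with its image under the renormalized map.
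\end{abstract}

\maketitle

\section{Introduction}

Flows on compact surfaces are commonly studied through their return maps to transversal segments, which leads to \emph{generalized interval exchange transformations}. The simplest of these are the \emph{interval exchange transformations} (IETs), which are piecewise translations. Next come the \emph{affine interval exchange transformations} (AIETs). Already for them the invariant measure may be singular, and one can ask for its Hausdorff dimension.

We begin with the notions needed for the statements. An AIET is a bijection $f$ of $I=[0,1)$ which is affine and increasing on each member of a partition $(I_\alpha)_{\alpha\in\A}$ into $d\geq2$ right-open intervals. Its \emph{permutation} $\pi$ records the order of these intervals and of their images. Its \emph{log-slope vector} $\omega\in\R^\A$ is defined by $Df=e^{\omega_\alpha}$ on $I_\alpha$. The Rauzy--Veech induction $\mathcal{RV}$ assigns to $f$ a path in a Rauzy graph, called its \emph{combinatorial rotation number}; see \cite{Y05,Y10}.

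The map $f$ is of \emph{periodic type} if this path is periodic, say with period $N$, and every letter wins along it. The path is then also the rotation number of a self-similar IET $T=(\pi,\lambda)$ on $I$, to which $f$ is semi-conjugate, and we write $f\in\Aff(T,\omega)$. Both maps are uniquely ergodic \cite{V,Y05}. We denote the invariant probability measure of $f$ by $\mu_f$. The Rauzy--Veech matrix of one period is the \emph{self-similarity matrix} $M$. It is primitive, and the length vector of $T$ satisfies $\lambda M=e^{\rho_T}\lambda$ with $\rho_T>0$. As in \cite{BFKT}, we replace $N$ by a multiple so that $M$ is positive. Remark~\ref{rem:period} shows that this does not affect the statements.

The periodic type is \emph{hyperbolic} if $M$ has $g$ expanding and $g$ contracting real simple eigenvalues of distinct moduli, where $g$ is the genus, and a space of fixed vectors of dimension $d-2g$. Expanding $\omega$ in a basis of right eigenvectors, one says that $\omega$ is of
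\begin{itemize}
\item \emph{stable type} if only contracting eigenvectors occur; then $M^n\omega\to0$;
\item \emph{central-stable type} if a fixed eigenvector occurs and no expanding one does; then $M^n\omega\to\omega_c$, where $\omega_c\neq0$ is the fixed component of $\omega$;
\item \emph{unstable type} if an expanding eigenvector occurs; then $\|M^n\omega\|$ grows exponentially.
\end{itemize}

Singular invariant measures of piecewise affine circle maps were studied by Herman \cite{H} and Liousse \cite{L}. For circle maps with breaks and typical rotation number, zero dimension was established by Khanin and Koci\'c \cite{KK} and by Trujillo \cite{T}. For typical AIETs, Cobo \cite{C} and Trujillo and Ulcigrai \cite{TU} showed that the measure is equivalent to Lebesgue measure in the stable case and singular otherwise. In the unstable case $f$ may have wandering intervals \cite{BHM,MMY}. The dimension in the hyperbolic periodic case was found by Berk, Fr\k{a}czek, Kotlewski and Trujillo. The following two statements are Theorems~1.1 and~1.2 of their paper \cite{BFKT}, and our purpose is to give a short proof of both.

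\begin{theorem}\label{thm:main}
For every AIET $f\in\Aff(T,\omega)$ of hyperbolic periodic type,
\begin{enumerate}
\item $\dim_H(\mu_f)=1$ when $\omega$ is of stable type;
\item $0<\dim_H(\mu_f)<1$ when $\omega$ is of central-stable type;
\item $\dim_H(\mu_f)=0$ when $\omega$ is of unstable type.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:formula}
In case \textup{(2)} of Theorem~\ref{thm:main},
\[
\dim_H(\mu_f)=\frac{\rho_T}{\G(T,\omega)},
\]
with $\G(T,\omega)$ as in \eqref{eq:G}.
\end{theorem}

The paper \cite{BFKT} also treats conformal measures and H\"older exponents, which we do not discuss. Fr\k{a}czek and Kotlewski \cite{FKo} have since taken its formulas as the starting point for a study of zero-temperature limits. Artigiani, Castorrini, Ravotti and Tumarkin \cite{ACRT} used transfer operators to compute the dimension of Maharam measures, a counterpart of the result of \cite{BFKT} on conformal measures. We know of no other proof of Theorem~\ref{thm:main}.

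The proof in \cite{BFKT} passes to a Cantor model of $T$, constructs conformal measures on it, and lifts the renormalization to a suspension. It removes the stable part of $\omega$ by solving a cohomological equation \cite{FKi}, and in the central-stable case it uses the absence of wandering intervals \cite{TU}. The unstable case requires a lexicographic comparison of the contributions of the different eigenvectors. We need none of these steps, for two reasons.

First, the lengths of the renormalized intervals of $f$ obey a linear recursion with positive matrices, and these matrices converge whenever $M^n\omega$ does. This determines the decay rate of the lengths, so the stable part of $\omega$ never has to be removed.

Second, in the unstable case some interval and its image under the renormalized map have equal measure and extremely different lengths. Both lie in the base of one tower of the previous level, on whose floors the iterates of $f$ are affine. The orbit of the shorter interval along that tower has definite measure and consists of super-exponentially short intervals.

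Several ingredients are borrowed. The coding of towers by paths goes back to Vershik \cite{Ve}; see \cite{Tum} for IETs of periodic type. The use of the resulting Markov chain to compute the information content is from \cite{BFKT}, and our application of Jensen's inequality is a form of the relative entropy argument in Section~9 of that paper. Its treatment of the unstable case also compares intervals of equal measure, but sums over all scales, whereas we use one scale at a time. Obtaining zero dimension from thin towers of definite measure and ergodicity follows Trujillo \cite[Section~4]{T}. Section~\ref{sec:dim} is a version of classical covering arguments of Billingsley \cite{B} and Young \cite{Yo}.

\subsection{Outline of the article}
Section~\ref{sec:prelim} recalls the tools and describes the dynamical partitions. Section~\ref{sec:dim} converts the lengths of their atoms into a dimension. In Section~\ref{sec:proofs} we deduce the theorems from two propositions, which are proved in Sections~\ref{sec:central} and~\ref{sec:unstable}.

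\section{Preliminaries}\label{sec:prelim}

We write $|J|$ for the length of an interval and $\|\cdot\|$ for the maximum norm. The notation $a\asymp b$ means that $a/b$ lies between two positive constants independent of $n$ and of the point or interval considered.

\subsection{Hausdorff dimension and classical tools}
For a Borel probability measure $\mu$ on $I$, the number $\dim_H(\mu)$ is the infimum of $\dim_H(E)$ over Borel sets $E$ with $\mu(E)=1$. We use three textbook results.
\begin{itemize}
\item \emph{Mass distribution principle} \cite[Chapter~4]{F}. If a finite Borel measure $\nu$ satisfies $\nu(U)\leq C|U|^s$ for all sufficiently short intervals $U$, then $\dim_H(E)\geq s$ whenever $\nu(E)>0$.
\item \emph{Perron--Frobenius theorem} \cite[Chapter~1]{S}. The spectral radius $r$ of a primitive matrix $A$ is a simple eigenvalue. It has positive left and right eigenvectors $l,v$, and if $\langle l,v\rangle=1$, then $r^{-n}(A^n)_{\alpha\beta}\to v_\alpha l_\beta$.
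\item \emph{Law of large numbers} \cite[Theorem~1.10.2]{N}. An irreducible finite Markov chain, with any initial distribution, almost surely visits each state with the frequency given by its stationary distribution.
\end{itemize}

\subsection{Rauzy--Veech induction}
From now on $f\in\Aff(T,\omega)$ is of periodic type, $\mu=\mu_f$ and $\rho=\rho_T$. Indices count whole periods of the induction. Thus $f_n=\mathcal{RV}^{nN}(f)$ is the first return map of $f$ to an interval $I^{(n)}$ with left endpoint $0$. It is an AIET with permutation $\pi$, exchanging intervals $I^{(n)}_\alpha$. We do not rescale it.

One step of the induction gives the loser a two-letter itinerary, determined by the arrow of the Rauzy graph, and all other letters return at once. Composing $N$ steps yields the usual description by towers. There are heights $q_\alpha$ and letters $\beta(\alpha,i)\in\A$, indexed by
\[
\Sigma=\{(\alpha,i)\mid \alpha\in\A,\ 0\leq i<q_\alpha\}
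\]
and depending only on the loop in the Rauzy graph, such that for every $n\geq0$
\begin{equation}\label{eq:towers}
I^{(n)}_\beta=\bigsqcup_{\substack{(\alpha,i)\in\Sigma\\ \beta(\alpha,i)=\beta}}f_n^{\,i}\big(I^{(n+1)}_\alpha\big),
\qquad f_{n+1}=f_n^{\,q_\alpha}\ \text{ on }I^{(n+1)}_\alpha .
\end{equation}
By definition, $M_{\alpha\beta}=\#\{i\mid\beta(\alpha,i)=\beta\}$. For $v\in\R^\A$ put
\[
S_{(\alpha,i)}v=\sum_{0\leq j<i}v_{\beta(\alpha,j)},\qquad
M(v)_{\alpha\beta}=\sum_{i:\ \beta(\alpha,i)=\beta}e^{S_{(\alpha,i)}v}.
\]
The matrix $M(v)$ is positive and continuous in $v$, and $M(0)=M$.

By \eqref{eq:towers} and the chain rule, the log-slope vector of $f_n$ is $\omega^{(n)}=M^n\omega$, and $f_n^{\,i}$ is affine on $I^{(n+1)}_\alpha$ with log-slope $S_{(\alpha,i)}\omega^{(n)}$. Taking lengths in \eqref{eq:towers}, we see that the row vectors $\ell^{(n)}=(|I^{(n)}_\alpha|)_{\alpha\in\A}$ satisfy
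\begin{equation}\label{eq:recursion}
\ell^{(n)}=\ell^{(n+1)}M(\omega^{(n)}).
\end{equation}

Let $\alpha_*$ be the label of the leftmost exchanged interval.

\begin{lemma}\label{lem:basic}
For all $n\geq0$ and $\alpha\in\A$,
\begin{enumerate}
\item $\mu(I^{(n)}_\alpha)=e^{-n\rho}\lambda_\alpha$;
\item $I^{(n+1)}\subset I^{(n)}_{\alpha_*}$, that is, $\beta(\alpha,0)=\alpha_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking measures in \eqref{eq:towers} shows that the vectors $\mu^{(n)}=(\mu(I^{(n)}_\alpha))_{\alpha\in\A}$ satisfy $\mu^{(n)}=\mu^{(n+1)}M$. Hence each of them lies in $\bigcap_k\R^\A_{\geq0}M^k$, which is the ray spanned by $\lambda$, by the Perron--Frobenius theorem. The entries of $\mu^{(0)}$ and of $\lambda$ sum to $1$, so $\mu^{(0)}=\lambda$ and $\mu^{(n)}=e^{-n\rho}\lambda$.

(2) Both intervals start at $0$, so we may assume $I^{(n)}_{\alpha_*}\subset I^{(n+1)}$. Since $M_{\alpha\alpha_*}>0$, some floor $f_n^{\,i}(I^{(n+1)}_\alpha)$ lies in $I^{(n)}_{\alpha_*}$. Floors with $i>0$ are disjoint from $I^{(n+1)}$, so $i=0$. Thus $I^{(n+1)}_\alpha\subset I^{(n)}_{\alpha_*}$ for every $\alpha$.
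\end{proof}

\subsection{Dynamical partitions}
A word $\sigma_0\ldots\sigma_{n-1}$ with letters $\sigma_k=(\alpha_{k+1},i_k)\in\Sigma$ is \emph{admissible} if $\beta(\sigma_k)=\alpha_k$ for $1\leq k<n$. To such a word we attach the interval
\begin{equation}\label{eq:atom}
P=\Phi\big(I^{(n)}_{\alpha_n}\big),\qquad
\Phi=f_0^{\,i_0}\circ\dots\circ f_{n-1}^{\,i_{n-1}}.
\end{equation}
By \eqref{eq:towers} and induction on $n$, these intervals form a partition $\mathcal P^{(n)}$ of $I$, and $P$ is the union of the atoms of $\mathcal P^{(n+1)}$ whose words extend that of $P$. Moreover, on $I^{(n)}_{\alpha_n}$ the map $\Phi$ is affine and coincides with an iterate of $f$.

Every $x\in I$ therefore has an address $\sigma_0(x),\sigma_1(x),\ldots$, whose first $n$ letters specify the atom $P^{(n)}(x)\in\mathcal P^{(n)}$ containing $x$. Lemma~\ref{lem:basic} and the chain rule give
\begin{align}
\mu\big(P^{(n)}(x)\big)&=e^{-n\rho}\lambda_{\alpha_n(x)},\label{eq:measure}\\
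\log\big|P^{(n)}(x)\big|&=\log\ell^{(n)}_{\alpha_n(x)}+\sum_{0\leq k<n}S_{\sigma_k(x)}\omega^{(k)}.\label{eq:length}
\end{align}
These formulas hold whether or not $f$ has wandering intervals.

\section{From lengths of atoms to Hausdorff dimension}\label{sec:dim}

Recall that $\limsup E_n$ is the set of points lying in infinitely many $E_n$.

\begin{lemma}\label{lem:cover}
Let $a>0$. If, for all large $n$, the set $E_n$ is a union of at most $Ce^{n\rho}$ intervals of length at most $e^{-na}$, then $\dim_H(\limsup E_n)\leq\rho/a$.
\end{lemma}

\begin{proof}
The intervals of all levels $n\geq n_0$ cover $\limsup E_n$. For $s>\rho/a$, the sum of the $s$-th powers of their lengths is at most $C\sum_{n\geq n_0}e^{n(\rho-as)}$, which tends to $0$ as $n_0\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dim}
If $-\frac1n\log|P^{(n)}(x)|\to\chi\in(0,\infty)$ for $\mu$-a.e.\ $x$, then $\dim_H(\mu)=\rho/\chi$.
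\end{lemma}

\begin{proof}
Let $0<a<\chi$, and let $E_n$ be the union of the atoms of $\mathcal P^{(n)}$ of length at most $e^{-na}$. By \eqref{eq:measure} there are $O(e^{n\rho})$ atoms, and by assumption $\mu(\limsup E_n)=1$. Lemma~\ref{lem:cover} gives $\dim_H(\mu)\leq\rho/a$.

Let $b>\chi$, and choose $n_0$ such that
\[
F=\big\{x\in I\mid |P^{(n)}(x)|\geq e^{-nb}\text{ for all }n\geq n_0\big\}
\]
has positive measure. Take an interval $U$ with $e^{-(n+1)b}\leq|U|<e^{-nb}$ for some $n\geq n_0$. The atoms of $\mathcal P^{(n)}$ that meet $F\cap U$ are longer than $U$, so there are at most two of them. By \eqref{eq:measure},
\[
\mu(F\cap U)\leq2e^{-n\rho}\leq2e^{\rho}|U|^{\rho/b}.
\]
The mass distribution principle, applied to $\mu|_F$, gives $\dim_H(\mu)\geq\rho/b$. Finally, let $a$ and $b$ tend to $\chi$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:formula}}\label{sec:proofs}

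Let $\theta$ be the positive vector with $M\theta=e^{\rho}\theta$ and $\langle\lambda,\theta\rangle=1$, and set
\[
m(\alpha,i)=e^{-\rho}\lambda_\alpha\theta_{\beta(\alpha,i)},\qquad(\alpha,i)\in\Sigma.
\]
When $M^n\omega$ converges to a vector $\omega_c$, possibly zero, let $e^{\rho_c}$ be the Perron--Frobenius eigenvalue of $M(\omega_c)$, and define
\begin{equation}\label{eq:G}
\G(T,\omega)=\rho_c-\sum_{\sigma\in\Sigma}m(\sigma)\,S_\sigma\omega_c .
\end{equation}
This is the constant of \cite[(4.1)]{BFKT}. The next two propositions hold for every AIET of periodic type.

\begin{proposition}\label{prop:central}
If $M^n\omega\to\omega_c$, then
\[
-\frac1n\log\big|P^{(n)}(x)\big|\longrightarrow\G(T,\omega)\qquad\text{for $\mu$-a.e.\ }x.
\]
Moreover $\G(T,\omega)\geq\rho$, with equality if and only if $\omega_c=0$.
\end{proposition}

\begin{proposition}\label{prop:unstable}
If $\|M^n\omega\|/n\to\infty$, then there is a Borel set $E\subset I$ with $\mu(E)>0$ and $\dim_H(E)=0$.
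\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}]
If $\omega$ is of stable or central-stable type, Proposition~\ref{prop:central} and Lemma~\ref{lem:dim} give $\dim_H(\mu)=\rho/\G(T,\omega)$. This number equals $1$ in the stable case, where $\omega_c=0$. It lies in $(0,1)$ in the central-stable case, where $\omega_c\neq0$.

If $\omega$ is of unstable type, take $E$ from Proposition~\ref{prop:unstable}. The unique invariant measure $\mu$ is ergodic, so $\bigcup_{k\in\Z}f^k(E)$ has full measure. This set has dimension zero, because each $f^k$ is piecewise affine.
\end{proof}

\begin{remark}\label{rem:period}
The ratio $\rho_T/\G(T,\omega)$ is the same for every period $N$, including those for which $M$ is only primitive. Indeed, let $e^{p(t)}$ be the Perron--Frobenius eigenvalue of $M(t\omega_c)$. Differentiating this simple eigenvalue gives $p'(0)=\sum_\sigma m(\sigma)S_\sigma\omega_c$. Hence $\rho_T=p(0)$ and $\G(T,\omega)=p(1)-p'(0)$, as observed in \cite[Section~5]{BFKT}. Since $M\omega_c=\omega_c$, passing from $N$ to $kN$ replaces $M(t\omega_c)$ by its $k$-th power, and so multiplies $p$ by $k$.
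\end{remark}

\begin{remark}
Hyperbolicity serves only to ensure that $M^n\omega$ either converges or grows faster than linearly. With the three types defined by the behavior of $M^n\omega$, both theorems therefore hold whenever $M$ has no eigenvalue of modulus one other than $1$, and no non-trivial Jordan block for the eigenvalue $1$. The other eigenvalues may be complex or multiple.
\end{remark}

\section{The stable and central-stable cases -- proof of Proposition~\ref{prop:central}}\label{sec:central}

Let $\theta^c$ be a positive vector with $M(\omega_c)\theta^c=e^{\rho_c}\theta^c$. From $M\theta=e^\rho\theta$ and $\lambda M=e^\rho\lambda$ we get, for every $\gamma\in\A$,
\begin{equation}\label{eq:marginals}
\sum_{0\leq i<q_\gamma}m(\gamma,i)=\lambda_\gamma\theta_\gamma=\sum_{\sigma:\ \beta(\sigma)=\gamma}m(\sigma).
\end{equation}
In particular, $m$ is a positive probability vector. We evaluate the two terms of \eqref{eq:length} and then compare $\G(T,\omega)$ with $\rho$.

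\subsection{Lengths of the bases}
Put $L_n=\langle\ell^{(n)},\theta^c\rangle$. Since $M(\omega^{(n)})\theta^c\to e^{\rho_c}\theta^c$ and all vectors involved are positive, \eqref{eq:recursion} gives $L_n/L_{n+1}\to e^{\rho_c}$. The entries of $M(\omega^{(n)})$ are bounded away from $0$ and $\infty$, so \eqref{eq:recursion} also gives $\ell^{(n)}_\alpha\asymp L_{n+1}$. Hence
\begin{equation}\label{eq:bases}
\frac1n\log\ell^{(n)}_\alpha\longrightarrow-\rho_c\qquad\text{for every }\alpha\in\A.
\end{equation}

\subsection{The Markov chain}
By \eqref{eq:measure}, the address $(\sigma_k)_{k\geq0}$ is a Markov chain under $\mu$. It moves from $(\alpha,i)$ to $(\alpha',i')$ with probability $e^{-\rho}\lambda_{\alpha'}/\lambda_\alpha$ if $\beta(\alpha',i')=\alpha$, and with probability zero otherwise. Since $M$ is positive, every state leads to every state in two steps. The distribution $m$ is stationary: by \eqref{eq:marginals}, the mass arriving at a state $(\alpha',i')$ with $\beta(\alpha',i')=\gamma$ is
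\[
\lambda_\gamma\theta_\gamma\cdot e^{-\rho}\lambda_{\alpha'}/\lambda_\gamma=m(\alpha',i').
\]
As $\omega^{(k)}\to\omega_c$, the law of large numbers shows that
\[
\frac1n\sum_{0\leq k<n}S_{\sigma_k(x)}\omega^{(k)}\longrightarrow\sum_{\sigma\in\Sigma}m(\sigma)S_\sigma\omega_c\qquad\text{for $\mu$-a.e.\ }x.
\]
Together with \eqref{eq:length} and \eqref{eq:bases}, this proves the convergence in Proposition~\ref{prop:central}.

\subsection{The strict inequality}
If $\omega_c=0$, then $\rho_c=\rho$, and so $\G(T,\omega)=\rho$. In general, set
\[
u_\alpha=\log(\theta^c_\alpha/\theta_\alpha),\qquad
X(\alpha,i)=S_{(\alpha,i)}\omega_c+u_{\beta(\alpha,i)}-u_\alpha .
\]
By \eqref{eq:marginals}, the terms involving $u$ cancel on average, so
\[
\sum_{\sigma\in\Sigma}m(\sigma)X(\sigma)=\rho_c-\G(T,\omega).
\]
On the other hand,
\[
\sum_{\sigma\in\Sigma}m(\sigma)e^{X(\sigma)}
=e^{-\rho}\sum_{\alpha\in\A}\lambda_\alpha\theta_\alpha\frac{(M(\omega_c)\theta^c)_\alpha}{\theta^c_\alpha}
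=e^{\rho_c-\rho}.
\]
Jensen's inequality gives $\G(T,\omega)\geq\rho$, with equality only if $X$ is constant.

Suppose that $X$ is constant. By Lemma~\ref{lem:basic}(2), $X(\alpha,0)=u_{\alpha_*}-u_\alpha$. Taking $\alpha=\alpha_*$ shows that $X=0$. Then $u$ is constant, and so $S_\sigma\omega_c=0$ for all $\sigma\in\Sigma$. Fix $\alpha\in\A$. Subtracting consecutive sums, we find that $\omega_c$ vanishes at the letters $\beta(\alpha,0),\ldots,\beta(\alpha,q_\alpha-2)$. As $M$ is positive, this list omits at most one letter of $\A$. Finally, $M\omega_c=\omega_c$ and $\lambda M=e^\rho\lambda$ imply $\langle\lambda,\omega_c\rangle=0$, so the remaining coordinate vanishes too. Thus $\omega_c=0$. \qed

\section{The unstable case -- proof of Proposition~\ref{prop:unstable}}\label{sec:unstable}

Fix $n\geq1$ and choose $\alpha$ with $|\omega^{(n+1)}_\alpha|=\|\omega^{(n+1)}\|$. Consider the two intervals
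\[
I^{(n+1)}_\alpha\qquad\text{and}\qquad f_{n+1}\big(I^{(n+1)}_\alpha\big).
\]
The ratio of their lengths is $e^{\pm\|\omega^{(n+1)}\|}$. By Lemma~\ref{lem:basic}, both have measure $e^{-(n+1)\rho}\lambda_\alpha$ and both lie in $I^{(n)}_{\alpha_*}$. Hence the shorter one, $J_n$, satisfies
\begin{equation}\label{eq:short}
J_n\subset I^{(n)}_{\alpha_*},\qquad
\mu(J_n)\asymp e^{-n\rho},\qquad
\frac{|J_n|}{|I^{(n)}_{\alpha_*}|}\leq e^{-\|\omega^{(n+1)}\|}.
\end{equation}

Now take all atoms $\Phi(I^{(n)}_{\alpha_*})$ in \eqref{eq:atom} whose words have $\alpha_n=\alpha_*$, and let $E_n$ be the union of the corresponding disjoint intervals $\Phi(J_n)$. Their number is $\sum_\beta(M^n)_{\alpha_*\beta}\asymp e^{n\rho}$. Each $\Phi$ preserves $\mu$ and maps $I^{(n)}_{\alpha_*}$ affinely into $[0,1)$. So \eqref{eq:short} gives
\[
\mu(E_n)\geq c\qquad\text{and}\qquad|\Phi(J_n)|\leq e^{-\|\omega^{(n+1)}\|},
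\]
with $c>0$ independent of $n$.

The set $E=\limsup E_n$ has measure at least $c$. For every $a>0$ we have $\|\omega^{(n+1)}\|\geq na$ for all large $n$, so $\dim_H(E)\leq\rho/a$ by Lemma~\ref{lem:cover}. Therefore $\dim_H(E)=0$. \qed

\end{document}
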